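\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Tight Bounds for Tree Covers in Doubling and Euclidean Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For constant $d$, the worst-case size of a $(1+\eps)$-tree cover is known up to $\mathrm{polylog}(1/\eps)$ factors: it is about $\eps^{-d}$ in metrics of doubling dimension $d$ and about $\eps^{-d+1}$ in $\R^d$. We determine both quantities up to constant factors.
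\begin{enumerate}
\item In doubling dimension $d$, the answer is $\Theta(\eps^{-d}\log(1/\eps))$. The upper bound uses trees of maximum degree $3$, and the lower bound holds for trees of any degree.
\item In $\R^d$, $d\ge2$, the answer is $\Theta(\eps^{-d+1})$, again with trees of maximum degree $3$.
\end{enumerate}
The first result sharpens both the construction and the tree cover lower bounds of La, Le, Solomon, Than, Vinayak, Yang and Zhang. The second removes the logarithmic factor from the bound of Chang, Conroy, Le, Milenkovi\'c, Solomon and Than, answering a question left open by La et al. In neither result can degree $3$ be replaced by degree $2$.
\end{abstract}

\section{Introduction}

A \emph{$(1+\eps)$-tree cover} of a finite metric space $(X,d_X)$ is a family of trees on the vertex set $X$, with edge weights given by $d_X$, such that every pair $u,v$ has $d_T(u,v)\le(1+\eps)d_X(u,v)$ in some tree $T$ of the family. Its \emph{size} is the number of trees. Its \emph{degree} is the largest degree of a point in a single tree. Tree covers reduce routing and distance queries to the case of a tree, and these two parameters govern the cost of the reduction. Throughout, the dimension $d$ is a constant.

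\subsection{Low-Dimensional Euclidean Spaces}

The Dumbbell Theorem of Arya et al.~\cite{ADM} gives a cover of size $O(\eps^{-d}\log(1/\eps))$ for any point set in $\R^d$. Smid~\cite{Smid} made dumbbell trees binary, but a point may occur at many nodes of such a tree, so its degree remains unbounded. Chang et al.~\cite{CCL} reduced the size to $O(\eps^{-d+1}\log(1/\eps))$ and also obtained constant degree.

On the other side, Le and Solomon~\cite[Theorem~1.1]{LS} proved that for $d\ge2$, small $\eps$ and $n=\Omega(\eps^{-d+1})$, there are $n$ points in $\R^d$ whose $(1+\eps)$-spanners all have $\Omega(n\eps^{-d+1})$ edges. The union of a cover is a spanner, so these points need $\Omega(\eps^{-d+1})$ trees. The remaining gap is stated as an open problem in~\cite{La}.

\begin{question}\label{q:euclid}
Do $O(\eps^{-d+1})$ trees suffice in $\R^d$? Can they have constant degree?
\end{question}

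\subsection{Doubling Metrics}

A metric has \emph{doubling dimension} $d$ if $2^d$ is the least integer such that each ball can be covered by that many balls of half its radius. For such metrics, Bartal, Fandina and Neiman~\cite{BFN} gave covers of size $O(\eps^{-d}\log(1/\eps))$ and unbounded degree.

The work closest to ours is that of La et al.~\cite{La}, whose main construction has constant degree and size $\eps^{-d}\,\mathrm{polylog}(1/\eps)$. Their degree reduction raises the stretch to $1+O(\eps\log(1/\eps))$, so after rescaling the size is $O(\eps^{-d}\log^{d+1}(1/\eps))$. They also proved that a spanner may need $\Omega(n\eps^{-d})$ edges, and that it may need maximum degree $\Omega(\eps^{-d}\log(1/\eps))$. Hence $\Omega(\eps^{-d})$ trees are necessary in general, and $\Omega(\eps^{-d}\log(1/\eps))$ are necessary for constant degree. This leaves a gap with or without a degree bound.

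\begin{question}\label{q:doubling}
What is the optimal size of a $(1+\eps)$-tree cover in doubling dimension $d$? Does it grow when the degree must be constant?
\end{question}

Other recent work treats covers by subgraphs of a doubling graph, with a larger exponent of $1/\eps$~\cite{Light}, and covers of general metrics with few trees and large stretch~\cite{CHTX,PPT}.

\subsection{Our contribution}

We settle both questions. The first two theorems answer Question~\ref{q:doubling}: trees of degree $3$ are as good as arbitrary trees, up to a constant factor.

\begin{restatable}{theorem}{Lower}\label{thm:lower}
Let $2^d\ge2$ be an integer, $0<\eps<1$, and $n\ge 2^d\eps^{-2d}$. There is an $n$-point ultrametric of doubling dimension $d$ for which every $(1+\eps)$-tree cover, of any degree, has at least $\frac14\,\eps^{-d}\log_2(1/\eps)$ trees.
\end{restatable}

\begin{restatable}{theorem}{Doubling}\label{thm:doubling}
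For $0<\eps\le1/2$, every finite metric of doubling dimension $d$ has a $(1+\eps)$-tree cover of size $O(\eps^{-d}\log(1/\eps))$ and degree at most $3$.
\end{restatable}

Our main technical result answers Question~\ref{q:euclid} positively and matches the lower bound of~\cite{LS}.

\begin{restatable}{theorem}{Euclid}\label{thm:euclid}
For $d\ge2$ and $0<\eps\le1/2$, every finite set in $\R^d$ has a $(1+\eps)$-tree cover of size $O(\eps^{-d+1})$ and degree at most $3$.
\end{restatable}

With degree $2$, no bound independent of $n$ is possible (Remark~\ref{rem:paths}). Our trees use no Steiner points. We do not optimize the dependence of the constants on $d$, and we do not address the lightness bounds of~\cite{La}.

\subsection{Technical Overview}

\paragraph{Lower bound.} We use the ultrametric from the edge lower bound of~\cite{La}, but we count covered pairs instead of edges. A nearly shortest path in an ultrametric has one long edge, and its other edges are much shorter. We root the tree and charge a pair to its endpoint below the long edge. Within a window of $\log(1/\eps)$ scales, each point is charged at only one scale, so the costs of these scales add up.

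\paragraph{Degree three.} The constructions of~\cite{BFN,CCL,La} split the scales into $\log(1/\eps)$ congruence classes, and those of~\cite{CCL,La} then lower the degree by rerouting edges. We instead reduce to sets of aspect ratio $O(\eps^{-4})$, losing only a constant factor in size. The reduction preserves degree $3$ because any tree of degree at most $3$ has room for three more edges, and so can replace a vertex of another such tree. It runs on a constant number of hierarchical partitions obtained by coloring nets, a standard device~\cite{CGMZ,BFN,FL}. For doubling metrics, the reduced problem is solved by splitting the cross edges into matchings, as in~\cite{La}.

\paragraph{Euclidean spaces.} Following~\cite{CCL}, we sort pairs by direction and into thin tubes. The new step is to share trees among scales. Suppose that about $m$ points lie very close to the segment of a pair. These points can be wired into a hub serving a tube of $m$ times the usual cross-section, so only $O(\eps^{-d+1}/m)$ directions are needed. Conversely, suppose that pairs of many scales compete for the same points in one direction. Then endpoints of the shorter pairs lie along the longest pair, whose value of $m$ must be large. Together, these facts show that the pairs with parameter about $m$ cost $O(\eps^{-d+1}\log(2m)/m)$ trees over all scales. This is summable over geometrically growing $m$.

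\section{Preliminaries}

Logarithms are in base $2$, and hidden constants depend only on $d$. The \emph{aspect ratio} of a set is its diameter divided by its minimum distance. An \emph{$r$-net} is a maximal subset whose pairwise distances exceed $r$; every point is within $r$ of it. We use the standard packing bound, and the fact that $\R^d$ has doubling dimension $O(d)$.

\begin{lemma}[Packing]
In a metric of doubling dimension $d$, a ball of radius $R$ contains at most $(4R/r)^d$ points with pairwise distances at least $r$, for any $0<r\le R$.
\end{lemma}

A graph is \emph{subcubic} if its maximum degree is at most $3$. The \emph{hop-diameter} of a tree is the largest number of edges on a path. A vertex $v$ of a subcubic tree has $3-\deg(v)$ \emph{free slots}. A subcubic tree on $t$ vertices therefore has $3t-2(t-1)=t+2\ge3$ free slots in total, which gives the following.

\begin{observation}[Linking]\label{obs:link}
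Let $T_1,\dots,T_q$ be vertex-disjoint subcubic trees, and let $F$ be a subcubic tree on $\{1,\dots,q\}$. One can add an edge between $T_i$ and $T_j$ for each edge $ij$ of $F$ so that the result is a subcubic tree.
\end{observation}

The next lemma is a variant of the priority search tree~\cite{McC} and of the bounded-degree single-sink spanner of~\cite{ADM}.

\begin{lemma}\label{lem:heap}
Let $Q$ be a nonempty finite subset of a metric of doubling dimension $O(1)$. Suppose that all distances between distinct points of $Q$ lie in $[D/\Phi,D]$, where $\Phi\ge2$, and fix a linear order on $Q$. Then $Q$ has a rooted spanning tree in which each vertex has at most two children and precedes them in the order, and each path from the root has length $O(D)$ and $O(\log\Phi)$ edges.
\end{lemma}

\begin{proof}
For some integer $b=O(1)$, any set can be partitioned into $2^b$ parts of at most half its diameter, allowing empty parts. This can be done in $b$ rounds of splitting sets in two. Repeating it, we get a binary hierarchy on $Q$ whose sets at depth $t$ have diameter at most $D2^{-\lfloor t/b\rfloor}$.

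Going from the top down, let each set select its first point not selected by an ancestor, if there is one. Make this point a child of the point selected by the parent set; the latter point exists and comes earlier in the order. Sets at depth $O(\log\Phi)$ have at most one point, so all points are selected by that depth. An edge between depths $t$ and $t+1$ has length at most $D2^{-\lfloor t/b\rfloor}$, and these bounds sum to $2bD$.
\end{proof}

\section{Lower Bound for Tree Covers of Arbitrary Degree}

\Lower*

Put $\lambda=2^d$. Consider the strings of length $N$ over $\lambda$ letters. The distance between two distinct strings is $2^i$, where $i\in\{1,\dots,N\}$ is the last position in which they differ. This is the ultrametric used in~\cite{La}. For $1\le i\le N$, a ball of radius $2^i$ has $\lambda^i$ points and is the union of $\lambda$ balls of radius $2^{i-1}$.

Let $\ell\ge0$ be the integer with $2^{-\ell-1}\le\eps<2^{-\ell}$, and take $N$ large. Let $X_0$ be a ball of radius $2^{2\ell+1}$. It has $n_0=\lambda^{2\ell+1}\le n$ points. Let $X$ be any set of $n$ strings containing $X_0$. Every point of an ultrametric ball is a center of it, so $X$ has doubling dimension at most $d$. A ball of radius $2$ in $X_0$ shows that the dimension is exactly $d$.

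For $\ell+1\le i\le2\ell+1$, give weight $\lambda^{-(i-\ell-1)}$ to each unordered pair of $X_0$ at distance $2^i$. All other pairs have weight zero.

\begin{claim}\label{clm:charge}
In any tree $T$ on $X$, the pairs with stretch at most $1+\eps$ have total weight at most $n_0$.
\end{claim}

\begin{proof}
Root $T$, and call an edge \emph{long} if its length is at least $2^{\ell+1}$. Consider a pair of positive weight, at distance $2^i$, with stretch at most $1+\eps$. By the ultrametric inequality, its path in $T$ contains an edge $e$ of length at least $2^i$. The whole path is shorter than $2^{i+1}$, so $e$ has length exactly $2^i$. The other edges have total length at most $\eps2^i<2^{i-\ell}\le2^{\ell+1}$, so none of them is long.

Let $u$ be the endpoint of the pair that lies below $e$, and let $v$ be the other endpoint. Charge the pair to $u$. The edge $e$ is the first long edge on the path from $u$ to the root, so $u$ determines both $e$ and $i$. The distance from $v$ to the upper end of $e$ is less than $2^{i-\ell}$, and hence at most $2^{i-\ell-1}$. This leaves at most $\lambda^{i-\ell-1}$ choices for $v$. Thus each $u\in X_0$ is charged weight at most $1$.
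\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For each of the $\ell+1$ values of $i$, every point of $X_0$ has $\lambda^i-\lambda^{i-1}\ge\lambda^i/2$ points at distance $2^i$. Since $2^{\ell+1}\ge1/\eps$, the total weight is at least
\[
(\ell+1)\cdot\frac{n_0}{4}\cdot\lambda^{\ell+1}\ \ge\ \frac{n_0}{4}\,\eps^{-d}\log(1/\eps).
\]
By Claim~\ref{clm:charge}, each tree accounts for at most $n_0$ of this weight.
\end{proof}

\begin{remark}[Degree two]\label{rem:paths}
Take all $n=2^N$ binary strings; the diameter is $n$. Any $t$ of them meet at least $t/2^j$ balls of radius $2^j$, so a path through them has at least $t/2^j-1$ edges of length at least $2^{j+1}$. Its length is therefore at least $\sum_{0\le j\le\log t}2^j(t/2^j-1)\ge t(\log t-2)$. Thus a spanning path gives stretch at most $2$ to only $O(n/\log n)$ pairs per point, and a cover needs $\Omega(\log n)$ paths. In the $\sqrt n\times\sqrt n$ grid, a spanning path gives stretch at most $2$ to only $O(\sqrt n)$ pairs per point, so $\Omega(\sqrt n)$ paths are needed.
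\end{remark}

\section{Degree-Three Tree Covers in Doubling Metrics}

\Doubling*

From now on we assume that $\eps$ is smaller than a suitable constant depending on $d$, and we aim for stretch $1+O(\eps)$. Dividing $\eps$ by a constant then gives the stated theorems.

\begin{definition}
A \emph{shallow cover} of a set $S$ is a family of subcubic forests on $S$ such that every component has hop-diameter $O(\log(1/\eps))$, and every pair of $S$ has stretch $1+O(\eps)$ in one of the forests.
\end{definition}

Theorem~\ref{thm:doubling} follows from Lemmas~\ref{lem:base} and~\ref{lem:reduction} below.

\subsection{Phase 1: Polynomial Aspect Ratio}

\begin{lemma}\label{lem:base}
In a metric of doubling dimension $d$, every set $S$ of aspect ratio at most $2\eps^{-4}$ has a shallow cover of size $O(\eps^{-d}\log(1/\eps))$.
\end{lemma}

\begin{proof}
There are $O(\log(1/\eps))$ powers of two $R$ for which some distance in $S$ lies in $[R,2R)$. Fix one of them. Take an $\eps R$-net of $S$, and partition $S$ into cells by assigning each point to a nearest net point. By Lemma~\ref{lem:heap}, each cell has a rooted binary spanning tree of diameter $O(\eps R)$ and hop-diameter $O(\log(1/\eps))$.

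Call two cells adjacent if their net points are within distance $3R$. By packing, this graph has maximum degree $O(\eps^{-d})$, so its edges split greedily into $O(\eps^{-d})$ matchings. For each matching, form a subcubic forest by joining the roots of matched cells. A pair $u,v$ at distance in $[R,2R)$ lies in two adjacent cells. In the forest that matches these cells, its path has length at most $d_X(u,v)+O(\eps R)$.
\end{proof}

\subsection{Phase 2: Arbitrary Aspect Ratio}

\begin{lemma}\label{lem:reduction}
Let $X$ be a finite metric of doubling dimension $O(1)$. Suppose that every subset of aspect ratio at most $2\eps^{-4}$ has a shallow cover of size at most $\tau$, where $\tau\ge1$. Then $X$ has a $(1+O(\eps))$-tree cover consisting of $O(\tau)$ subcubic trees.
\end{lemma}

\begin{proof}
Scale $X$ to have minimum distance $1$.

\emph{Hierarchies.} For an offset $s\in\{0,1,2,3\}$, let $\Delta_i=\eps^{4-s-4i}$ for $i\ge0$. For each $i\ge1$, take a $(\Delta_i/4)$-net $M_i$ of $X$. By packing, $M_i$ can be colored with a fixed constant number of colors so that points of the same color are more than $\Delta_i$ apart.

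Fix $s$ and a color $c$. Let $Y_0=X$, and for $i\ge1$ extend the points of color $c$ in $M_i$ to a $\Delta_i$-net $Y_i$ of $X$. The parent of a point of $Y_{i-1}$ is a nearest point of $Y_i$. Grouping the points of $X$ by their ancestor in $Y_i$ gives the \emph{level-$i$ clusters}, and we call that ancestor the \emph{center} of the cluster. Each point is within $\Delta_1+\dots+\Delta_i\le2\Delta_i$ of its level-$i$ center. For large $i$ there is a single cluster.

\emph{Trees.} Let $C$ be a cluster of level $i\ge1$, and let $S_C$ be the set of centers of its level-$(i-1)$ subclusters. Distances in $S_C$ lie between $\Delta_{i-1}$ and $2\Delta_i$. Hence $S_C$ has aspect ratio at most $2\eps^{-4}$ and has $\eps^{-O(1)}$ points. Take a shallow cover of $S_C$, padded to exactly $\tau$ forests. In each forest, link the components along a balanced binary tree, using Observation~\ref{obs:link}. This gives subcubic trees $F_{C,1},\dots,F_{C,\tau}$ on $S_C$ with hop-diameter at most $h=O(\log^2(1/\eps))$.

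For each $j\le\tau$, define a subcubic tree $T_{C,j}$ on $C$ recursively. At level $0$ it is a single vertex. At higher levels, link the trees $T_{C',j}$ of the subclusters along $F_{C,j}$, again by Observation~\ref{obs:link}. Our cover consists of the top-level trees for all choices of $s,c,j$, so it has $O(\tau)$ trees.

Let $D_i$ be the largest weighted diameter of a tree at level $i$. Then $D_0=0$ and $D_i\le4h\Delta_i+(h+1)D_{i-1}$. Since $(h+1)\eps^4\le1/2$, induction gives $D_i\le8h\Delta_i$.

\emph{Stretch.} Let $u,v$ be at distance $L\ge1$. Choose $s$ and $i\ge1$ with
\[
\eps^{-2}\Delta_{i-1}\le L<\eps^{-3}\Delta_{i-1}=\eps\Delta_i .
\]
Choose $y\in M_i$ within $\Delta_i/4$ of $u$, and let $c$ be its color. In the hierarchy for $(s,c)$, let $u',v'$ be the level-$(i-1)$ centers of $u,v$. Both are within $\Delta_i/4+\eps\Delta_i+2\Delta_{i-1}<\Delta_i/2$ of $y$, so both have parent $y$. Thus $u$ and $v$ lie in one level-$i$ cluster $C$.

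Some $F_{C,j}$ has a path from $u'$ to $v'$ of length at most $(1+O(\eps))(L+4\Delta_{i-1})$, with at most $h$ edges. In $T_{C,j}$, each of these edges becomes longer by at most $4\Delta_{i-1}$. Each of the at most $h+1$ subclusters visited adds at most $D_{i-1}$. The distance from $u$ to $v$ in $T_{C,j}$ is therefore at most
\[
(1+O(\eps))L+O(h^2\Delta_{i-1})\le(1+O(\eps)+O(h^2\eps^2))L=(1+O(\eps))L. \qedhere
\]
\end{proof}

\section{Degree-Three Tree Covers in Euclidean Spaces}

\Euclid*

By Lemma~\ref{lem:reduction}, it suffices to give a shallow cover of size $O(\eps^{-d+1})$ for a set $P\subset\R^d$ of aspect ratio at most $2\eps^{-4}$. We partition the pairs of $P$ into groups and build one subcubic tree, called a \emph{gadget}, for each group. We then pack the gadgets into few forests.

Relative to a unit vector $\nu$, the \emph{lateral part} of a vector $z$ is $z-\ip z\nu\nu$. We need the following consequence of Lemma~\ref{lem:heap}.

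\begin{lemma}[Funnels]\label{lem:funnel}
Let $\nu$ be a unit vector and $0<R\le\operatorname{diam}P$. Let $Q\subseteq P$ be a nonempty set whose points differ by $O(R)$ along $\nu$ and by $O(\eps R)$ laterally. Then $Q$ has a rooted binary spanning tree, called a \emph{$\nu$-funnel}, with the following property. Every path toward the root has $O(\log(1/\eps))$ edges, never decreases the $\nu$-coordinate, and has edges whose lateral parts have total length $O(\eps R)$.
\end{lemma}

\begin{proof}
Multiply the $\nu$-coordinate by $\eps$. The image of $Q$ has diameter $O(\eps R)$ and minimum distance at least $\eps^5R/2$. Apply Lemma~\ref{lem:heap} to the image, ordered by decreasing $\nu$-coordinate. The rescaling does not change lateral parts.
\end{proof}

\subsection{Grouping the Pairs}

Let $K=\lceil\log\log(1/\eps)\rceil$. For $0\le k\le K$, put
\[
m_k=2^{k(d-1)},\qquad\theta_k=2^k\eps,\qquad\phi_k=4^k\eps .
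\]
Since $\eps$ is small, $\theta_k\le\phi_k\le\eps^{3/4}$. We omit the index $k$ when it is fixed.

\begin{definition}
Let $u,v\in P$ be at distance $L>0$. The \emph{sleeve} $Z_k(u,v)$ consists of the points of $P$ that are within $(2-2^{-k})\eps L$ of the line $uv$ and whose projection onto that line lies in the segment $uv$, at distance at least $\sqrt\eps L$ from both ends. The \emph{rank} of the pair is the largest $k\in\{1,\dots,K\}$ with $|Z_k(u,v)|\ge4m_k$, or $0$ if there is no such $k$.
\end{definition}

By maximality, every pair of rank $k<K$ satisfies
\begin{equation}\label{eq:few}
|Z_{k+1}(u,v)|<4m_{k+1}=2^{d+1}m_k .
\end{equation}
Orient each pair of rank $k\ge1$ as $(u,v)$ so that at least $2m_k$ points of its sleeve $Z_k(u,v)$ project onto the closed half of the segment containing $u$. Orient pairs of rank $0$ arbitrarily.

For each $k$, fix a $\theta_k$-net $\mathcal N_k$ of the unit sphere. An oriented pair $(u,v)$ of rank $k$ and length $L$ receives three further labels.
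\begin{enumerate}
\item \textbf{[Scale.]} The power of two $R$ with $R\le L<2R$. There are $O(\log(1/\eps))$ scales.
\item \textbf{[Direction.]} A vector $\nu\in\mathcal N_k$ within $\theta_k$ of $(v-u)/L$.
\item \textbf{[Cells.]} The cells containing $u$ and $v$ in an orthogonal grid fixed for $(k,R,\nu)$. The cells have side $R/8$ along $\nu$ and side $\theta_kR$ in the other $d-1$ directions.
\end{enumerate}
A \emph{group} is a class of pairs with the same rank and the same labels.

\subsection{The Gadget of a Group}

Fix a group with labels $k,R,\nu$. Let $U$ and $V$ be its sets of first and second endpoints, and write $x(p)=\ip p\nu$. Let $(u^*,v^*)$ be a pair of the group with the largest $x(u^*)$. Denote its length by $L^*$, and put $e^*=(v^*-u^*)/L^*$. Then $\ip{e^*}\nu\ge1-\theta^2/2$.

If $k\ge1$, choose a set $W$ of $2m$ points of $Z_k(u^*,v^*)$ that project onto the half of the segment containing $u^*$. If $k=0$, let $W=\emptyset$. Every $w\in W$ has the form $u^*+\alpha e^*+z$ with $\sqrt\eps L^*\le\alpha\le L^*/2$ and $|z|\le2\eps L^*$. Also $x(u)\le x(u^*)$ on $U$ and $x(v)\ge x(v^*)-R/8$ on $V$. Hence for all $u\in U$, $w\in W$ and $v\in V$,
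\begin{equation}\label{eq:gaps}
x(w)-x(u)\ge\sqrt\eps R/2,\qquad x(v)-x(w)\ge R/4,\qquad x(v)-x(u)\ge R/4 .
\end{equation}
In particular, $U$, $W$ and $V$ are disjoint. Any two points of their union differ by $O(R)$ along $\nu$ and by $O(\theta R)$ laterally. The gadget is the following tree on $U\cup W\cup V$.

\begin{enumerate}
\item \textbf{[End funnels.]} Divide the cross-section of the cell containing $U$ into $m$ cubes of side $\eps R$. This splits $U$ into at most $m$ nonempty parts. Build a $\nu$-funnel on each. Split $V$ in the same way, and build a $(-\nu)$-funnel on each part. If $k=0$, there is one funnel on each side; join the two roots and stop.
\item \textbf{[Hub.]} Sort $W$ along $e^*$. Let $W^-$ be the first $m$ points and $W^+$ the last $m$. Build an $e^*$-funnel on $W^-$ and a $(-e^*)$-funnel on $W^+$, and join their roots. Each of the two sets still has $m+1$ free slots.
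\item \textbf{[Jumps.]} Attach the root of each funnel of $U$ to a free slot of $W^-$, and the root of each funnel of $V$ to a free slot of $W^+$.
\end{enumerate}

\begin{lemma}\label{lem:gadget}
The gadget is a subcubic tree of hop-diameter $O(\log(1/\eps))$. Every pair of its group has stretch $1+O(\eps)$ in it.
\end{lemma}

\begin{proof}
The root of a funnel has a free slot, so the construction gives a subcubic tree. A path visits at most four funnels, which bounds the hop-diameter.

Traverse the path from $u$ to $v$ for a pair $(u,v)$ of the group. Define the \emph{excess} of a step $z$ as $|z|-\ip z\nu$. The length of the path is $\ip{v-u}\nu$ plus the total excess, so it suffices to bound the total excess by $O(\eps R)$. There are three kinds of steps.

In the two end funnels, each step has $\ip z\nu\ge0$. Its excess is thus at most the length of its lateral part. These lengths sum to $O(\eps R)$ by Lemma~\ref{lem:funnel}.

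In the hub, including the edge between the two roots, each step is $\alpha e^*+z'$ with $\alpha\ge0$ and $z'\perp e^*$. Its excess is at most $\alpha\theta^2/2+2|z'|$. The values $\alpha$ sum to $O(R)$ and the values $|z'|$ sum to $O(\eps R)$. The hub therefore contributes $O(\theta^2R+\eps R)=O(\eps R)$.

There remain the two jumps or, if $k=0$, the edge between the roots. By~\eqref{eq:gaps}, such a step advances by some $a\ge\sqrt\eps R/2$ along $\nu$. Its lateral part has length $b=O(\theta R)$. Its excess is at most $b^2/(2a)=O(\theta^2R/\sqrt\eps)=O(\eps R)$, because $\theta\le\eps^{3/4}$.
\end{proof}

A gadget is determined by $k,R,\nu$ and its two cells, and all its vertices lie within $O(1)$ grid steps of both cells. This gives:

\begin{observation}\label{obs:local}
Among the gadgets with given $k,R,\nu$, each point belongs to $O(1)$ gadgets, and each gadget shares a vertex with $O(1)$ others.
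\end{observation}

\subsection{Packing the Gadgets into Forests}

For each $k$, take a $\phi_k$-net $\mathcal M_k$ of the unit sphere, and assign each $\nu\in\mathcal N_k$ to a nearest $\omega\in\mathcal M_k$. Since the sphere has dimension $d-1$, we have
\begin{equation}\label{eq:coarse}
|\mathcal M_k|=O(\phi_k^{-d+1})=O(\eps^{-d+1}/m_k^2),
\end{equation}
and each $\omega$ is assigned $O((\phi_k/\theta_k)^{d-1})=O(m_k)$ directions. Let $\mathcal G_{k,\omega}$ be the set of gadgets of rank $k$ whose direction is assigned to $\omega$.

\begin{lemma}\label{lem:color}
The gadgets of $\mathcal G_{k,\omega}$ can be colored so that gadgets of the same color are vertex-disjoint, using $O((k+1)m_k)$ colors if $k<K$, and $O(m_K\log(1/\eps))$ colors if $k=K$.
\end{lemma}

\begin{proof}
Fix $k$ and $\omega$. For each scale $R$, take a grid whose cells have side $R$ along $\omega$ and side $\phi R$ in the other directions. A \emph{bundle} consists of the gadgets of $\mathcal G_{k,\omega}$ that have the same scale and whose points $u^*$ lie in the same cell of this grid. Let $B$ be the union of the vertex sets in a bundle of scale $R$. The directions of its gadgets are within $\phi$ of $\omega$, so
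\begin{equation}\label{eq:box}
\text{points of $B$ differ by $O(R)$ along $\omega$ and by $O(\phi R)$ laterally to $\omega$.}
\end{equation}
It follows that for each scale $R'\ge R$, the set $B$ meets only $O(1)$ bundles of scale $R'$.

A bundle involves $O(m)$ directions. By Observation~\ref{obs:local}, it splits into $O(m)$ \emph{batches}, each consisting of vertex-disjoint gadgets. Process the bundles in nonincreasing order of scale. Give the batches of the current bundle distinct colors, avoiding the color of every previously colored gadget that meets its set $B$. The resulting coloring is valid, and it remains to count the colors that must be avoided.

Each scale $R'\ge R$ forbids $O(m)$ colors, since it contributes $O(1)$ bundles. There are $O(\log(1/\eps))$ scales, which proves the case $k=K$. For $k<K$, Claim~\ref{clm:key} below shows that only $O((k+1)m)$ colors are forbidden.
\end{proof}

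\begin{claim}\label{clm:key}
Let $k<K$, and let $B$ be the vertex set of a bundle of scale $R$ in $\mathcal G_{k,\omega}$. Apart from the gadgets of $O(k+1)$ exceptional scales, only $O(m)$ gadgets of $\mathcal G_{k,\omega}$ with scale at least $R$ meet $B$.
\end{claim}

\begin{proof}
Let $G$ be such a gadget, of scale $R_G$, and choose a vertex $p_G$ of $G$ in $B$. We select a pair $\{a_G,b_G\}$ from the group of $G$. If $p_G\in U\cup V$, take a pair containing $p_G$ and set $a_G=p_G$. If $p_G\in W$, set $(a_G,b_G)=(u^*,v^*)$. Let $L_G$ be the length of this pair, and let $e_G=(b_G-a_G)/L_G$. In both cases,
\begin{equation}\label{eq:p}
p_G=a_G+\alpha_Ge_G+z_G,\qquad0\le\alpha_G\le L_G/2,\qquad z_G\perp e_G,\qquad|z_G|\le(2-2^{-k})\eps L_G .
\end{equation}
The vector $e_G$ is within $2\phi$ of either $\omega$ or $-\omega$.

Split the gadgets into $O(1)$ classes so that within a class this sign is the same and the scales differ by a factor of at most $\eps^{-1/4}$. This is possible because $P$ has aspect ratio at most $2\eps^{-4}$. It suffices to prove the claim for one class. Let $H$ be a gadget of largest scale in the class. Put $\Lambda=C\cdot8^k$, where $C$ is a sufficiently large constant. Call a gadget $G$ of the class \emph{regular} if
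\[
\Lambda R\le R_G\le R_H/\Lambda .
\]
The other gadgets of the class occupy $O(\log\Lambda)=O(k+1)$ scales, which we declare exceptional. We show that there are $O(m)$ regular gadgets.

For a regular $G$, write
\[
b_G-p_H=(L_G-\alpha_G)e_G-z_G+(p_G-p_H).
\]
By~\eqref{eq:box}, the vector $p_G-p_H$ has length $O(R)=O(R_G/C)$. Its part lateral to $e_G$ has length $O(\phi R)=O(\eps R_G)$. Therefore
\begin{equation}\label{eq:b}
b_G-p_H=\beta e_G+z,\qquad R_G/3\le\beta\le3R_G,\qquad|z|=O(\eps R_G),
\end{equation}
where the hidden constant does not depend on $C$.

\emph{The point $b_G$ lies in $Z_{k+1}(a_H,b_H)$.} We have $|e_G-e_H|\le4\phi$. By~\eqref{eq:b}, the part of $b_G-p_H$ lateral to $e_H$ has length
\[
O(\phi R_G)=O(2^{-k}\eps R_H/C)\le2^{-k-1}\eps L_H .
\]
Adding~\eqref{eq:p} for $H$, we see that $b_G$ is within $(2-2^{-k-1})\eps L_H$ of the line $a_Hb_H$.

The component of $b_G-p_H$ along $e_H$ lies in $[R_G/4,4R_G]$. Hence $\ip{b_G-a_H}{e_H}$ is at least $R_G/4\ge\eps^{1/4}L_H/8\ge\sqrt\eps L_H$, and it is at most $L_H/2+4R_H/C\le3L_H/4$. This proves that $b_G$ lies in the sleeve. The pair $\{a_H,b_H\}$ has rank $k$, so by~\eqref{eq:few} there are only $O(m)$ possible points $b_G$.

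\emph{Each point equals $b_G$ for $O(1)$ regular gadgets.} By~\eqref{eq:b}, the point $b_G$ determines $R_G$ up to a constant factor, and it determines $e_G$ up to an error $O(\eps)$. The direction of $G$ lies in the $\theta$-net $\mathcal N_k$ and is within $\theta$ of $\pm e_G$, where $\theta\ge\eps$. So there are $O(1)$ choices for the scale and the direction of $G$. For each choice, $b_G$ belongs to $O(1)$ gadgets by Observation~\ref{obs:local}.

Thus there are $O(m)$ regular gadgets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
Color each $\mathcal G_{k,\omega}$ by Lemma~\ref{lem:color}. Each color class, together with isolated vertices, is a subcubic forest on $P$. By Lemma~\ref{lem:gadget}, these forests form a shallow cover. By~\eqref{eq:coarse}, their number is
\[
O(\eps^{-d+1})\cdot\left(\sum_{k=0}^{K-1}\frac{k+1}{m_k}+\frac{\log(1/\eps)}{m_K}\right)=O(\eps^{-d+1}),
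\]
because $m_k\ge2^k$ and $m_K\ge\log(1/\eps)$. Lemma~\ref{lem:reduction} completes the proof.
\end{proof}

\end{document}
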